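\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title[Monotonicity for the $H^{2|2}$ and $H^{2|4}$ models]{Convex monotonicity of currents in the $H^{2|2}$ model and monotonicity bounds for the $H^{2|4}$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the $H^{2|2}$ monotonicity theorem of Poudevigne and of Huang and Zeng in two directions. For the $H^{2|2}$ model, the convex comparison holds jointly for the field $e^{t_i}$ and the currents $e^{t_i+t_j}(s_i-s_j)$. This gives monotonicity of spectral statistics of the associated random Schr\"odinger operator. For the $H^{2|4}$ model, we prove the conjectured monotonicity of the two-point function in the boundary weights, and prove it up to a factor $28/27$ in each bulk weight. Equivalently, two edges of the arboreal gas on any finite weighted graph satisfy $\PP(e,f)\leq\frac{28}{27}\PP(e)\PP(f)$, with constant $1$ if they are adjacent. The general bound given by Lorentzian polynomials has constant $2$.
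\end{abstract}

\maketitle

\section{Introduction}
We study how the $H^{2|2}$ and $H^{2|4}$ hyperbolic sigma models depend on their edge weights. Both models can be described by real integrals, and we state all results in that language.

Let $V=\{1,\dots,N,\delta\}$, where $\delta$ is the root, and give each edge $\{i,j\}$ of the complete graph on $V$ a weight $W_{ij}>0$. We set $W_{ii}=0$. For $t\in\R^V$, let
\begin{equation*}
  \mathcal{D}_W(t)=\sum_{T}\prod_{\{i,j\}\in T}W_{ij}e^{t_i+t_j},
\end{equation*}
where $T$ runs over spanning trees. On $\{t_\delta=0\}$, consider the probability measure
\begin{equation}\label{eq:nu}
  d\nu^{\alpha}_\delta(t)\propto e^{-\sum_{\{i,j\}}W_{ij}(\cosh(t_i-t_j)-1)}\Big(\mathcal{D}_W(t)\prod_{i\in V}e^{-2t_i}\Big)^{\alpha}\prod_{i\neq\delta}dt_i .
\end{equation}
This is the $t$-field of the $H^{2|2}$ model for $\alpha=1/2$, and of the $H^{2|4}$ model for $\alpha=3/2$, see~\cite{DSZ,BCHS}. Our starting point is the following theorem.

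\begin{theoA}[$H^{2|2}$ monotonicity~\cite{Pou,HZ}]\label{th:known}
If $F:\R^N\to\R$ is convex, then $\int F(e^{t_1},\dots,e^{t_N})\,d\nu^{1/2}_\delta$ is non-increasing in every edge weight.
\end{theoA}

Poudevigne~\cite{Pou} constructed a martingale coupling and stated the inequality for convex functions of one positive linear combination of the $e^{t_i}$. Huang and Zeng~\cite{HZ} obtained the multivariate form by supersymmetric integration by parts. They also point to the conjectured analogue for $H^{2|4}$, discussed in~\cite{BH}.

Theorem~\ref{th:known} concerns only the first of the two bosonic horospherical coordinates $(t,s)$. Our first result includes the second one, in any number $r\geq1$ of copies. Let $t$ have law $\nu_\delta^{1/2}$. Given $t$, let $s\in(\R^r)^V$ be the Gaussian field with $s_\delta=0$ and density proportional to
\begin{equation}\label{eq:s}
  \exp\Big(-\frac12\sum_{\{i,j\}}W_{ij}e^{t_i+t_j}|s_i-s_j|^2\Big).
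\end{equation}
For $i,j\in V$, put
\begin{equation*}
  u_i=e^{t_i},\qquad J_{ij}=e^{t_i+t_j}(s_i-s_j).
\end{equation*}
The currents $J_{ij}$ include the spin components $y_i=e^{t_i}s_i=J_{i\delta}$.

\begin{theo}[Joint convex monotonicity for $H^{2|2}$]\label{th:H22}
For every convex function $F:(0,\infty)^V\times(\R^r)^{V\times V}\to\R$, the expectation $\E[F(u,J)]\in(-\infty,+\infty]$ is non-increasing in every edge weight.
\end{theo}

Theorem~\ref{th:known} is the case where $F$ does not depend on $J$. The new variables give access to the random Schr\"odinger operator of~\cite{STZ,SZ}. This is the positive definite $N\times N$ matrix
\begin{equation}\label{eq:H}
  H=\diag(x_1,\dots,x_N)-(W_{ij})_{i,j\leq N},\qquad x_i=\sum_{j\in V}W_{ij}e^{t_j-t_i}.
\end{equation}

\begin{coro}[Spectral monotonicity]\label{cor:spec}
Let $\lambda_1\leq\dots\leq\lambda_N$ be the eigenvalues of $H$ under $\nu_\delta^{1/2}$. If $\phi:[0,\infty)\to\R$ is convex and non-decreasing and $v\in\R^N$, then
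\begin{equation*}
  \E\,\phi\big(\sqrt{v^TH^{-1}v}\big),\qquad \E\,\phi(\lambda_1^{-1/2}),\qquad \E\sum_{k=1}^N\phi(\lambda_k^{-1/2})
\end{equation*}
are non-increasing in every edge weight.
\end{coro}

We turn to $H^{2|4}$. The \emph{arboreal gas} on a weighted graph is the random spanning forest $\omega$ with probability proportional to $W^\omega=\prod_{e\in\omega}W_e$. Bauerschmidt, Crawford, Helmuth and Swan~\cite{BCHS} proved that
\begin{equation}\label{eq:magic}
  \tau_j(W):=\int e^{t_j}\,d\nu_\delta^{3/2}(t)=\PP(j\leftrightarrow\delta),
\end{equation}
where $j\leftrightarrow\delta$ means that $j$ and $\delta$ lie in the same tree of $\omega$. The $H^{2|4}$ monotonicity conjecture says that $\tau_j$ is non-decreasing in every weight. It is equivalent to the weighted form of the negative correlation conjecture for forests of Kahn~\cite{Kahn} and Grimmett and Winkler~\cite{GW}.

\begin{theo}[Monotonicity bounds for $H^{2|4}$]\label{th:H24}
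Fix $j\in\{1,\dots,N\}$.
\begin{enumerate}
\item[(i)] The function $\tau_j$ is non-decreasing in the weight of every edge that contains $\delta$ or $j$.
\item[(ii)] If $W'$ is obtained from $W$ by increasing any one weight, by any amount, then
\begin{equation*}
  1-\tau_j(W')\leq\frac{28}{27}\big(1-\tau_j(W)\big).
\end{equation*}
\end{enumerate}
\end{theo}

\begin{coro}[Edge correlations]\label{cor:edges}
In the arboreal gas on any finite weighted graph, distinct edges $e,f$ satisfy
\begin{equation*}
  \PP(e,f\in\omega)\leq\frac{28}{27}\,\PP(e\in\omega)\,\PP(f\in\omega).
\end{equation*}
The constant can be replaced by $1$ if $e$ and $f$ share a vertex. It can be replaced by $51/50$ if $W_f\geq1$, in particular for the uniform forest.
\end{coro}

The best general bound previously known to us has constant $2(1-1/m)$ for a graph with $m$ edges, and comes from Lorentzian polynomials~\cite{BrH}, see also~\cite{HSW}. The recent random-cluster bounds of Tang and Zhang~\cite{TZ} return the same constant in the forest limit. Exact negative correlation is known for series-parallel graphs~\cite{SW} and for the uniform forest of the complete graph~\cite{Gupta}. On a fixed graph with a sufficiently large common weight, it is known for adjacent edges~\cite{XHuang} and, under a non-degeneracy condition, for arbitrary pairs~\cite{CR}.

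We do not prove the full $H^{2|4}$ conjecture, which would replace $28/27$ by $1$. The factor in (ii) is incurred once for each bulk edge that is changed, so (ii) does not give monotonicity in a common weight.

\subsection{Overview of the method}
For $H^{2|2}$, the one-point model is the running average of a L\'evy process, and hence a reversed martingale. We lift this to boundary edges by the Schur reduction of~\cite{SZ}, as in~\cite{Pou}, and to bulk edges by the rerooting and perspective argument of~\cite{HZ}. The currents suit both steps. They are affine in the one-point variables after the reduction, and they rescale exactly like $u$ under rerooting.

For $H^{2|4}$, we use the fermionic representation of forests from~\cite{CJSSS}. Its quartic term acts on a determinant through operators $1-W\partial_i\partial_j$, which preserve real stability by the classical arguments of~\cite{HL,LS}. Leake and Li~\cite[Section~5.3]{LL} have recently used a real stable determinantal polynomial for forests in their work on spectral gaps. We have not compared their polynomial with ours. We claim no priority for the use of stability, and part (i), which follows quickly from it, may also follow from their construction.

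The bulk estimate needs two further steps. The first is a Dirichlet principle for forests with several terminals. The second is a forest version of Gladkov's three-point inequality for percolation~\cite{Gla}.

\section{Proof of the \texorpdfstring{$H^{2|2}$}{H2|2} monotonicity theorem with currents}
The density~\eqref{eq:nu} decays doubly exponentially, and $\E[|J_{ij}|^2\mid t]\leq r u_iu_j/W_{ij}$ for $i\neq j$. Thus $u$ and $J$ are square integrable. A convex function has an affine minorant, so the expectations below are well defined in $(-\infty,+\infty]$.

\subsection{Example: the rooted one-point graph}
Let $N=1$ and $w=W_{1\delta}$, and write $(U_w,Y_w)$ for $(u_1,y_1)$. Then $U_w$ has the inverse Gaussian density
\begin{equation}\label{eq:IG}
  \sqrt{\frac{w}{2\pi U^3}}\exp\Big(-\frac{w(U-1)^2}{2U}\Big),\qquad U>0.
\end{equation}
Given $U_w$, the vector $Y_w\in\R^r$ is centered Gaussian with covariance $(U_w/w)\,\mathrm{Id}$.

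\begin{lemm}\label{lem:one}
If $\Phi:(0,\infty)\times\R^r\to\R$ is convex, then $\E\,\Phi(U_w,Y_w)$ is non-increasing in $w$.
\end{lemm}

\begin{proof}
Let $T_w$ be the hitting time of level $w$ by a real Brownian motion with drift $1$, and let $\mathcal B$ be an independent Brownian motion in $\R^r$. Then $X_w=(T_w,\mathcal B_{T_w})$ is a square integrable L\'evy process. The density of $T_w$ is $w(2\pi T^3)^{-1/2}e^{-(T-w)^2/(2T)}$, so $X_w/w$ has the law of $(U_w,Y_w)$.

For $w<w'$ we have the classical identity $\E[X_w/w\mid X_{w'}]=X_{w'}/w'$. It follows from exchangeability of the increments when $w/w'$ is rational, and from $L^1$-continuity in general. Jensen's inequality concludes the proof.
\end{proof}

\subsection{Boundary variations}
\begin{proof}[Proof of Theorem~\ref{th:H22} in the boundary case]
We vary $W_{1\delta}$. Let $\eta=(W_{i\delta})_{i\leq N}$, and view $u,y$ as vectors indexed by $\{1,\dots,N\}$ when $H$ acts on them. By~\eqref{eq:H}, we have $Hu=\eta$, and $(u_iH_{ij}u_j)_{i,j}$ is the Laplacian appearing in~\eqref{eq:s}. Hence the $r$ components of $y$ are conditionally independent with covariance $H^{-1}$. The matrix-tree theorem gives $\det H=\mathcal D_W(t)\prod_ie^{-2t_i}$.

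A positive definite matrix with non-positive off-diagonal entries has an entrywise non-negative inverse. Therefore $t\mapsto x$ is a bijection from $\R^N$ onto $\{x:H>0\}$, with inverse given by $u=H^{-1}\eta$. Since $\partial x_i/\partial t_j=-u_i^{-1}H_{ij}u_j$, the density of $x$ is proportional to
\begin{equation}\label{eq:xdensity}
  \mathbf 1_{H>0}\,(\det H)^{-1/2}\exp\Big(-\frac12\sum_{i=1}^Nx_i-\frac12\eta^TH^{-1}\eta\Big).
\end{equation}
Let $I=\{2,\dots,N\}$, let $H_I$ be the corresponding block of $H$, and put
\begin{equation*}
  q=(W_{1i})_{i\in I},\qquad \sigma=x_1-q^TH_I^{-1}q,\qquad w=W_{1\delta}+q^TH_I^{-1}\eta_I .
\end{equation*}
The Schur complement formulas give
\begin{equation*}
  \det H=\sigma\det H_I,\qquad \eta^TH^{-1}\eta=\eta_I^TH_I^{-1}\eta_I+\frac{w^2}{\sigma},\qquad u_1=\frac w\sigma .
\end{equation*}
After multiplication by the constant $e^{W_{1\delta}}$, the density~\eqref{eq:xdensity} therefore reads
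\begin{equation*}
  \rho(x_I)\cdot\mathbf 1_{\sigma>0}\,(2\pi\sigma)^{-1/2}e^{-(\sigma-w)^2/(2\sigma)},
\end{equation*}
where $\rho$ does not involve $W_{1\delta}$. The substitution $U=w/\sigma$ turns the second factor into the probability density~\eqref{eq:IG}. So the law of $x_I$ does not depend on $W_{1\delta}$, and $U=u_1$ has conditional density~\eqref{eq:IG}.

Set $Y=y_1$ and $\zeta_I=y_I-H_I^{-1}q\,Y$. In each of the $r$ components,
\begin{equation*}
  y^THy=\sigma Y^2+\zeta_I^TH_I\zeta_I .
\end{equation*}
It follows that the law of $(x_I,\zeta_I)$ does not depend on $W_{1\delta}$. Moreover, since $1/\sigma=U/w$, the pair $(U,Y)$ has the law of $(U_w,Y_w)$ given $(x_I,\zeta_I)$.

Put $\varphi_I=H_I^{-1}q$ and $\chi_I=H_I^{-1}\eta_I$. Extend the three vectors to $V$ by
\begin{equation*}
  (\varphi_1,\chi_1,\zeta_1)=(1,0,0),\qquad(\varphi_\delta,\chi_\delta,\zeta_\delta)=(0,1,0).
\end{equation*}
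Then $u=\chi+U\varphi$ and $y=\zeta+\varphi Y$. In $J_{ij}=u_jy_i-u_iy_j$ the terms containing $UY$ cancel:
\begin{equation*}
  J_{ij}=\chi_j\zeta_i-\chi_i\zeta_j+U(\varphi_j\zeta_i-\varphi_i\zeta_j)+(\chi_j\varphi_i-\chi_i\varphi_j)Y .
\end{equation*}
Thus, given $(x_I,\zeta_I)$, the observable $F(u,J)$ is a convex function of $(U,Y)$, and this function does not depend on $W_{1\delta}$. As $w$ increases with $W_{1\delta}$, Lemma~\ref{lem:one} applies. Averaging over $(x_I,\zeta_I)$ finishes the proof.
\end{proof}

\subsection{Bulk variations}
\begin{proof}[Proof of Theorem~\ref{th:H22} in the bulk case]
We vary $W_{12}$ and move the root to $1$ by setting
\begin{equation*}
  t_i'=t_i-t_1,\qquad s_i'=e^{t_1}(s_i-s_1).
\end{equation*}
This leaves the quadratic form in~\eqref{eq:s} unchanged. Since $\mathcal D_W$ is homogeneous of degree $2N$ in $u$, the unnormalized measures~\eqref{eq:nu} satisfy $d\nu_1^{1/2}(t')=e^{t_1}d\nu_\delta^{1/2}(t)$. Their total mass is $(2\pi)^{N/2}$ for every root and all weights~\cite{DSZ,STZ}, so the normalized measures satisfy the same relation.

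The new variables are $(u',J')=(u,J)/u_1$, and $u'_\delta=1/u_1$. Writing $\E_1$ for the model rooted at $1$, we obtain
\begin{equation*}
  \E[F(u,J)]=\E_1\Big[u'_\delta\,F\Big(\frac{u'}{u'_\delta},\frac{J'}{u'_\delta}\Big)\Big].
\end{equation*}
The integrand is the perspective of a convex function, hence convex in $(u',J')$. The edge $\{1,2\}$ contains the new root, so the boundary case applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spec}]
For $r\geq N$, let $M_r$ be the $N\times r$ matrix with rows $y_i/\sqrt r$. Denote singular values by $\sigma_1\geq\dots\geq\sigma_N$. The functions
\begin{equation*}
  \phi(|M^Tv|),\qquad\phi(\sigma_1(M)),\qquad\sum_k\phi(\sigma_k(M))
\end{equation*}
are convex in $M$, the last one by Ky Fan's majorization inequality. By Theorem~\ref{th:H22}, their expectations at $M_r$ are non-increasing in the weights.

As $r\to\infty$, we have $M_rM_r^T\to H^{-1}$ almost surely, while $\E\tr M_rM_r^T=\E\tr H^{-1}<\infty$. For Lipschitz $\phi$ the claim follows by uniform integrability. A general $\phi$ is an increasing limit of convex non-decreasing Lipschitz functions.
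\end{proof}

\section{Proof of the \texorpdfstring{$H^{2|4}$}{H2|4} monotonicity bounds}
By~\eqref{eq:magic}, it suffices to study the arboreal gas. In this section $G$ is a finite graph with weights $W_{ij}\geq0$, where weight zero stands for an absent edge. The contraction $G/e$ identifies the ends of $e$, discards $e$, and adds the weights of edges that become parallel.

\subsection{Sign convention and the fermionic representation}
Fix a set $B$ of vertices, called \emph{terminals}, and let $\Lambda$ be its complement. For $i\in\Lambda$, put $h_i=\sum_{a\in B}W_{ia}$. Introduce Grassmann generators $\bar\psi_i,\psi_i$ for $i\in\Lambda$, and write $n_i=\bar\psi_i\psi_i$. The symbol $\int$ extracts the coefficient of $\prod_{i\in\Lambda}n_i$, so that $\int e^{\bar\psi^TM\psi}=\det M$. For distinct $i,j\in\Lambda$, let
\begin{equation*}
  D_{ij}=(\bar\psi_i-\bar\psi_j)(\psi_i-\psi_j),\qquad f_{ij}=D_{ij}-n_in_j .
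\end{equation*}
Since $n_iD_{ij}=n_in_j$, we have
\begin{equation}\label{eq:fD}
  f_{ij}=e^{-n_i}D_{ij},\qquad D_{ij}=f_{ij}+n_if_{ij},\qquad 1+Wf_{ij}=e^{WD_{ij}}(1-Wn_in_j).
\end{equation}
For an element $O$ of the Grassmann algebra, define
\begin{equation*}
  [O]=\int O\,e^{\sum_{i\in\Lambda}(1+h_i)n_i}\prod_{\{i,j\}\subset\Lambda}(1+W_{ij}f_{ij}).
\end{equation*}
The next lemma is known~\cite{CJSSS,BCHS}, and we include its short proof. We write $h(T)=\sum_{i\in T}h_i$.

\begin{lemm}\label{lem:forest}
With $\omega$ running over spanning forests of $\Lambda$ and $T$ over the trees of $\omega$,
\begin{equation*}
  [1]=\sum_\omega W^\omega\prod_T(1+h(T)),\qquad
  [\bar\psi_i\psi_j]=\sum_{\omega:\,i\leftrightarrow j}W^\omega\prod_{T\not\ni i}(1+h(T)).
\end{equation*}
In particular $[1]>0$, the matrix $[\bar\psi_i\psi_j]$ is symmetric, and
\begin{equation}\label{eq:ward}
  \sum_{j\in\Lambda}[\bar\psi_i\psi_j]\,h_j=[1]-[n_i].
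\end{equation}
\end{lemm}

\begin{proof}
Expand the product over edges. An edge set containing a cycle contributes zero, because the differences $\psi_i-\psi_j$ along the cycle are linearly dependent.

Let $i$ be a leaf of a forest, with neighbor $j$. The factor $e^{n_i}f_{ij}=D_{ij}$ is a fermionic delta function: integrating over the variables at $i$ replaces them by those at $j$. Removing leaves one at a time reduces each tree $T$ to a single site with weight $e^{(1+h(T))n}$, whose integral is $1+h(T)$. With the insertion $\bar\psi_i\psi_j$, a tree containing both $i$ and $j$ gives $1$ instead, and a tree containing only one of them gives $0$. Identity~\eqref{eq:ward} follows forest by forest.
\end{proof}

\subsection{A useful lemma}
Call $\bar\psi^TA\psi$ a \emph{positive form} if $A$ is real, symmetric and positive semi-definite. Examples are $n_k$ and $D_{kl}$.

\begin{lemm}[Negative correlation of positive forms]\label{lem:stable}
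If $R$ and $R'$ are positive forms, then $[1]\,[RR']\leq[R]\,[R']$.
\end{lemm}

\begin{proof}
A polynomial is \emph{stable} if it does not vanish when all its variables lie in the open upper half-plane. Let $A,A'$ be the matrices of $R,R'$, and let $L$ be the weighted Laplacian of the graph induced on $\Lambda$. Consider
\begin{equation*}
  p(z,x,y)=\big[e^{\sum_iz_in_i+xR+yR'}\big].
\end{equation*}
Differentiation in $z_i$ inserts $n_i$. The last identity in~\eqref{eq:fD} therefore gives
\begin{equation*}
  p=\prod_{\{i,j\}\subset\Lambda}(1-W_{ij}\partial_{z_i}\partial_{z_j})\,\det\big(\mathrm{Id}+L+\diag(h+z)+xA+yA'\big).
\end{equation*}
The determinant is affine in each $z_i$. It is stable, because a complex symmetric matrix with positive definite imaginary part is invertible. By Appendix~\ref{app:stable}, $p$ is stable and $\im(\partial_yp/p)\leq0$ on the product of upper half-planes.

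Since $p(0)=[1]>0$, the function $\Phi(x)=(\partial_yp/p)(0,x,0)$ is analytic near $0$. It is real for real $x$, and by continuity $\im\Phi(x)\leq0$ for $\im x>0$. Hence $\Phi'(0)\leq0$, which is the claim.
\end{proof}

\subsection{A Dirichlet principle for forests}
Let $Z_B$ be the total weight of the spanning forests of $G$ in which no two terminals are connected. For distinct $a,b\in B$, let $Z_B^{ab}$ be the weight of those in which $\{a,b\}$ is the only connected pair of terminals. Define the \emph{energy} of $g:B\to\R$ by
\begin{equation*}
  \cE_B^G(g)=\sum_{\{a,b\}\subset B}\frac{Z_B^{ab}}{Z_B}\,(g_a-g_b)^2 .
\end{equation*}
We will repeatedly use deletion and contraction in the following form. If $e$ has at most one end in $B$, then the weight of the forests inducing a given partition of $B$ is affine in $W_e$, and its slope is the corresponding weight in $G/e$.

For $k\notin B$, we write $(g,\gamma)$ for the extension of $g$ to $B\cup\{k\}$ with value $\gamma$ at $k$.

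\begin{prop}[Dirichlet principle]\label{prop:dir}
Let $g:B\to\R$ and $\gamma\in\R$.
\begin{enumerate}
\item[(a)] For $k\notin B$, we have $\cE_B^G(g)\leq\cE^G_{B\cup\{k\}}(g,\gamma)$. Consequently $\cE_B^G(g)\leq\cE_B^{G/e}(g)$ whenever $e$ has exactly one end in $B$.
\item[(b)] Let $e=\{k,l\}$ be disjoint from $B$, let $m$ be the merged vertex of $G/e$, and put $\theta=Z_{B\cup\{m\}}(G/e)/Z_B(G/e)$. Then
\begin{equation*}
  \cE_B^G(g)\leq\frac{\cE_B^{G/e}(g)+\theta\,\cE^{G/e}_{B\cup\{m\}}(g,\gamma)}{1+\theta}.
\end{equation*}
\end{enumerate}
\end{prop}

\begin{proof}
Energies do not change when a constant is added to all values, so we may assume $\gamma=0$.

In a forest counted by $Z_B$, each tree of the restriction to $\Lambda$ is joined to $B$ by at most one edge. In a forest counted by $Z_B^{ab}$, the connection between $a$ and $b$ is made either by the edge $\{a,b\}$ or by exactly one such tree, joined once to $a$ and once to $b$. Lemma~\ref{lem:forest} thus gives
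\begin{equation*}
  Z_B=[1],\qquad Z_B^{ab}=W_{ab}[1]+\sum_{i,j\in\Lambda}W_{ai}W_{bj}[\bar\psi_i\psi_j].
\end{equation*}
Put $v_i=\sum_{a\in B}W_{ia}g_a$ and $q_i=\sum_{a\in B}W_{ia}g_a^2\geq0$. Expanding the squares, we get
\begin{equation*}
  Z_B\,\cE_B^G(g)=[1]\sum_{\{a,b\}\subset B}W_{ab}(g_a-g_b)^2+\sum_{i,j\in\Lambda}(q_ih_j-v_iv_j)[\bar\psi_i\psi_j].
\end{equation*}
By~\eqref{eq:ward}, this becomes
\begin{equation}\label{eq:energy}
  Z_B\,\cE_B^G(g)=[\Theta],\qquad\Theta=K-\bar\psi^T\big(vv^T+\diag q\big)\psi,
\end{equation}
where $K=\sum_{\{a,b\}}W_{ab}(g_a-g_b)^2+\sum_iq_i$. Thus $\Theta$ is a constant minus a positive form. Lemma~\ref{lem:stable} yields
\begin{equation}\label{eq:key}
  \cE_B^G(g)\leq\frac{[\Theta R]}{[R]}\qquad\text{for every positive form $R$ with $[R]>0$.}
\end{equation}

We now identify the right-hand side for $R=n_k$ and $R=D_{kl}$. Attach to $k$ a new terminal with value $0$, by an edge of weight $\lambda$. This adds $\lambda$ to $h_k$ and leaves $\Theta$ unchanged. Differentiating $Z_B=[1]$ and~\eqref{eq:energy} at $\lambda=0$ contracts the new edge and inserts $n_k$:
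\begin{equation*}
  [n_k]=Z_{B\cup\{k\}}(G),\qquad[\Theta n_k]=[n_k]\,\cE^G_{B\cup\{k\}}(g,0).
\end{equation*}
With~\eqref{eq:key}, this proves the first claim in (a). The second follows because, for $e=\{a,k\}$ with $a\in B$, the definitions give $\cE_B^{G/e}(g)=\cE^G_{B\cup\{k\}}(g,g_a)$.

For (b), note that neither $h$ nor $\Theta$ involves $W_{kl}$, and that $f_{kl}^2=0$. Differentiating in $W_{kl}$, and then also in $\lambda$, gives
\begin{align*}
  [f_{kl}]&=Z_B(G/e),&[\Theta f_{kl}]&=[f_{kl}]\,\cE_B^{G/e}(g),\\
  [n_kf_{kl}]&=Z_{B\cup\{m\}}(G/e),&[\Theta n_kf_{kl}]&=[n_kf_{kl}]\,\cE_{B\cup\{m\}}^{G/e}(g,0).
\end{align*}
Now apply~\eqref{eq:key} to $R=D_{kl}=f_{kl}+n_kf_{kl}$.
\end{proof}

\subsection{Boundary variations}
Take $B=\{j,\delta\}$ with $g_j=1$ and $g_\delta=0$, and abbreviate $\cE(G)=\cE_B^G(g)$. Then
\begin{equation}\label{eq:two}
  \PP_G(j\nleftrightarrow\delta)=\frac1{1+\cE(G)} .
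\end{equation}
For $e\neq\{j,\delta\}$ and $\lambda\geq0$, let $G_\lambda$ be $G$ with $W_e$ increased by $\lambda$. By deletion and contraction, there is $\pi\in[0,1]$ such that
\begin{equation}\label{eq:mix}
  \PP_{G_\lambda}(j\nleftrightarrow\delta)=(1-\pi)\,\PP_G(j\nleftrightarrow\delta)+\pi\,\PP_{G/e}(j\nleftrightarrow\delta).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:H24}(i)]
If $e$ has exactly one end in $B$, then Proposition~\ref{prop:dir}(a) and~\eqref{eq:two} give
\begin{equation}\label{eq:adj}
  \PP_{G/e}(j\nleftrightarrow\delta)\leq\PP_G(j\nleftrightarrow\delta),
\end{equation}
and we conclude by~\eqref{eq:mix}. If $e=\{j,\delta\}$, then increasing $W_e$ increases $Z_B^{j\delta}$ and leaves $Z_B$ unchanged.
\end{proof}

\subsection{A three-point inequality}
To control the extra term in Proposition~\ref{prop:dir}(b), we need a lower bound on the probability that three vertices are connected. For Bernoulli percolation, the inequality below is due to Gladkov~\cite{Gla}. We follow his induction on edges, with the Dirichlet principle in place of the monotone coupling of percolation.

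\begin{prop}\label{prop:three}
Let $B=\{1,2,3\}$. Put $a=Z_B^{13}/Z_B$, $b=Z_B^{23}/Z_B$ and $c=Z_B^{12}/Z_B$, and let $d\,Z_B$ be the weight of the forests connecting all three terminals. Then
\begin{equation*}
  d\geq ab+bc+ca .
\end{equation*}
\end{prop}

\begin{proof}
Write $z=(a,b,c)$ and $S(z)=ab+bc+ca$. We use induction on the number of edges of positive weight. If no such edge joins $B$ to its complement, then $z=(W_{13},W_{23},W_{12})$ and $d=S(z)$.

Otherwise, choose such an edge $e$. Let $(z_0,d_0)$ and $(z_1,d_1)$ be the data of the graphs with $e$ deleted and contracted, respectively. Both graphs have fewer edges, and for some $\pi\in[0,1]$,
\begin{equation*}
  (z,d)=(1-\pi)(z_0,d_0)+\pi(z_1,d_1).
\end{equation*}
Write $z_1-z_0=(a',b',c')$. Apply Proposition~\ref{prop:dir}(a) to the deleted graph, with $g_3=0$. It shows that $a'g_1^2+b'g_2^2+c'(g_1-g_2)^2\geq0$ for all $g_1,g_2$. The determinant of this quadratic form is $S(z_1-z_0)$, which is therefore non-negative. Hence
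\begin{equation*}
  S(z)=(1-\pi)S(z_0)+\pi S(z_1)-\pi(1-\pi)S(z_1-z_0)\leq(1-\pi)d_0+\pi d_1=d.\qedhere
\end{equation*}
\end{proof}

\begin{rema}
Since $d(1+a+b+c+d)-(a+d)(b+d)=d(1+c)-ab\geq0$, we obtain
\begin{equation*}
  \PP(1\leftrightarrow3,\ 2\leftrightarrow3)\geq\PP(1\leftrightarrow3)\,\PP(2\leftrightarrow3).
\end{equation*}
Positive correlation of connection events is conjectured in~\cite{CR}, and this is the case of a shared endpoint. It implies that the two-point function of the arboreal gas is supermultiplicative on every finite graph.
\end{rema}

\subsection{Bulk variations}
\begin{proof}[Proof of Theorem~\ref{th:H24}(ii)]
By (i), we may assume that the edge $e$ is disjoint from $B=\{j,\delta\}$. Let $a,b,c,d$ be the data of Proposition~\ref{prop:three} for the graph $G/e$, with terminals $j,\delta,m$ in the roles of $1,2,3$. Sorting forests by the partition they induce on these three vertices gives
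\begin{equation*}
  \theta=\frac1{1+a+b},\qquad\cE(G/e)=\frac{c+d}{1+a+b}\geq c+\frac{ab}{1+a+b},
\end{equation*}
where the inequality is Proposition~\ref{prop:three}. Moreover,
\begin{equation*}
  \cE^{G/e}_{B\cup\{m\}}(g,\gamma)=c+a(1-\gamma)^2+b\gamma^2 .
\end{equation*}
If $a+b=0$, then Proposition~\ref{prop:dir}(b) gives $\cE(G)\leq\cE(G/e)$. Otherwise we take $\gamma=a/(a+b)$, and it gives
\begin{equation*}
  \cE(G)-\cE(G/e)\leq\frac1{2+a+b}\Big(\frac{ab}{a+b}-\frac{ab}{1+a+b}\Big)=\frac{ab}{(a+b)(1+a+b)(2+a+b)} .
\end{equation*}
Divide by $1+\cE(G/e)\geq1+c+ab/(1+a+b)$ and use~\eqref{eq:two}:
\begin{equation*}
  \frac{\PP_{G/e}(j\nleftrightarrow\delta)}{\PP_G(j\nleftrightarrow\delta)}-1\leq\frac{ab}{(a+b)(2+a+b)\big((1+c)(1+a+b)+ab\big)} .
\end{equation*}
Put $x=(a+b)/2$. For fixed $x$ the right-hand side increases with $ab$, and $ab\leq x^2$. Hence, in all cases,
\begin{equation}\label{eq:final}
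  \frac{\PP_{G/e}(j\nleftrightarrow\delta)}{\PP_G(j\nleftrightarrow\delta)}-1\leq\frac{x}{4(1+x)\big((1+x)^2+c(1+2x)\big)}\leq\frac{x}{4(1+x)^3}\leq\frac1{27},
\end{equation}
the last maximum being attained at $x=1/2$. The claim now follows from~\eqref{eq:mix}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:edges}]
Call $j$ and $\delta$ the ends of $f$. Removing $f$ is a bijection from the forests containing $f$ to those in which $j\nleftrightarrow\delta$. Therefore
\begin{equation*}
  \PP_G(f\in\omega)=W_f\,\PP_G(j\nleftrightarrow\delta),\qquad\PP_G(f\in\omega\mid e\in\omega)=W_f\,\PP_{G/e}(j\nleftrightarrow\delta).
\end{equation*}
The constants $1$ and $28/27$ follow from~\eqref{eq:adj} and~\eqref{eq:final}.

If $W_f\geq1$, then $c\geq1$ in~\eqref{eq:final}. Using $4x^3\geq3x-1$ for $x\geq0$, we have
\begin{equation*}
  4(1+x)(x^2+4x+2)-50x=4x^3+20x^2-26x+8\geq20x^2-23x+7>0 .
\end{equation*}
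So the first bound in~\eqref{eq:final} is less than $1/50$.
\end{proof}

\appendix
\section{An operator that preserves stability}\label{app:stable}
We prove the two classical facts~\cite{HL,LS} used in Lemma~\ref{lem:stable}. All variables lie in the open upper half-plane, and $p$ is a stable polynomial.

First, $\im(\partial_jp/p)\leq0$ for every variable $z_j$. Indeed, fix the other variables. The roots $\rho$ of $p$ in $z_j$ satisfy $\im\rho\leq0$, and $\partial_jp/p=\sum_\rho(z_j-\rho)^{-1}$.

Second, if $p$ is affine in $z_j$, $i\neq j$ and $W\geq0$, then $(1-W\partial_i\partial_j)p$ is stable. There is nothing to prove if $\partial_jp$ vanishes identically. Otherwise $\partial_jp$ is stable by Hurwitz's theorem, being the limit of $p/z_j$ as $z_j\to\infty$ along the positive imaginary axis. We can then write
\begin{equation*}
  \frac{p-W\partial_i\partial_jp}{\partial_jp}=(z_j-\rho)-W\,\frac{\partial_i(\partial_jp)}{\partial_jp},
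\end{equation*}
where $\rho$ is the root of $p$ in $z_j$. By the first fact, applied to $\partial_jp$, the right-hand side has positive imaginary part and so does not vanish. The operator also keeps a polynomial affine in each variable in which it was affine, so it can be applied repeatedly.

\end{document}
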